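\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\eps{\varepsilon}
\def\A{{\cal A}}
\def\Obs{{\cal O}}
\def\V{{\cal V}}

\title{Infrared subtraction for squared one-loop amplitudes at N$^3$LO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I construct a local subtraction term for the square of a one-loop amplitude with one
unresolved parton and integrate it to all orders in the dimensional regulator. The result
holds in full colour for any number of massless partons, at lepton and hadron colliders.
The correlations among four hard partons are given by one function of two cross ratios.
\end{abstract}

\section{Introduction}

Three-loop amplitudes for the scattering of four partons are now available
\cite{Caola}, and jet production in $e^+e^-$ annihilation has been computed fully
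differentially at third order (N$^3$LO), see \cite{Marcoli}. At this order a quantity with
$n$ hard partons receives contributions with up to three additional partons, whose infrared
divergences cancel only in the sum. One of them has no counterpart at NNLO: the square of
the $(n+1)$-parton one-loop amplitude. Its soft limit ties together the colours and momenta
of four hard partons, so it reaches its full complexity in processes like dijet production
at a hadron collider. Here I derive a subtraction term for this contribution and integrate
it analytically.

In the subtraction method \cite{FKS,CS} one removes the singularities with an approximation
term, which is added back after integration over the unresolved parton. For the interference
of a one-loop with a Born amplitude, such terms were given by Weinzierl
\cite{W03,W04}, who integrated them in terms of ${}_4F_3$ functions and listed the expansion
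through $\eps^0$ for two correlated hard partons. Other constructions followed
\cite{ST,Aglietti}. The three-parton correlations at NNLO have been integrated in
\cite{Magnea20,Bertolotti,Devoto}, and the NNLO problem is by now solved for any multiplicity.
At N$^3$LO the squared one-loop amplitude has been integrated for two hard partons
\cite{Anastasiou,Kilgore,JMS}. The soft limits which involve four partons are known in
unintegrated form \cite{CG,Dixon,CCT}. The recent N$^3$LO calculation of $N$-jettiness soft
functions \cite{Njet} treats the dipole terms, and leaves the higher correlations as a
separate sector. To my knowledge the four-parton term of the squared one-loop amplitude has
not been integrated before.

The difficulty is an angular integral with four denominators, raised to $\eps$-dependent
powers. It simplifies if each term of the squared current is cut off in the transverse
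momentum of its own dipole. The integral is then invariant under conformal transformations
of the sphere of directions. This symmetry is familiar from other studies of soft radiation
\cite{CaronHuot,Magnea21}, and the integrals to which it leads are the star integrals of
conformal field theory \cite{Symanzik,DO}. I show that with this cutoff
\begin{itemize}
\item the two-parton terms integrate to a single logarithm, exactly in $\eps$,
\item the terms linear in the correlation with a third parton integrate to zero, exactly in $\eps$,
\item the rest is a function $R(u,v)$, whose expansion consists of multiple polylogarithms of
uniform weight.
\end{itemize}
The main results are eqs.~(\ref{VS}), (\ref{Rexact}) and (\ref{Vtot}). They contain the NNLO
terms as a special case. The soft integral also applies to the dipole part of the soft current
at any loop order. The one-loop factorisation formulae are taken from the literature.

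\section{The subtraction method for squared one-loop amplitudes}

I use conventional dimensional regularisation with $D=4-2\eps$ and unrenormalised amplitudes.
The factor $\mu^\eps$ is absorbed into the coupling $g$. The initial state is colourless or
consists of two partons $1$ and $2$, and there are $n\ge2$ resolved partons in the final
state. Sums over partons include the incoming ones. All momenta have positive energy, and
$s_{ij}=2p_i\cdot p_j$. Energies and angles refer to the rest frame of the total momentum $Q$.

Let $\A_n^{(l)}$ be the $l$-loop amplitude, regarded as a vector in colour and spin space.
The contribution to an observable $\Obs$ is
\begin{equation}
\int \Obs_{n+1}\,d\sigma=\int\left(\Obs_{n+1}\,d\sigma-\Obs_n\circ d\alpha\right)
+\int\Obs_n\circ d\alpha,\qquad
d\sigma=\langle\A^{(1)}_{n+1}|\A^{(1)}_{n+1}\rangle\,d\phi_{n+1}.
\label{master}
\end{equation}
Flux, averaging and symmetry factors are understood. As usual, $\Obs$ vanishes unless $n$
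jets are resolved, and $\Obs_{n+1}$ approaches $\Obs_n$ like a power in the unresolved limits.

If a gluon with momentum $q$ becomes soft, the amplitude factorises as \cite{CG}
\begin{equation}
|\A^{(1)}_{n+1}\rangle\simeq g\,\epsilon^*_\mu\sum_{l=0}^1J^{(l)\mu}|\A_n^{(1-l)}\rangle,
\qquad
J^{(l)\mu}=\sum_{i\ne j}K^{(l)}_{ij}\frac{p_i^\mu}{p_i\cdot q}S_{ij}^{\,l\eps},
\qquad S_{ij}=\frac{s_{ij}}{s_{iq}s_{jq}}.
\label{current}
\end{equation}
The operators $K^{(l)}_{ij}$ carry the colour index $c$ of the gluon:
\begin{equation}
K^{(l)}_{ij}=r_l\,\omega_{ij}^l\,\frac{2i}{C_A}f^{cde}T_i^dT_j^e,\qquad r_0=1,\qquad
r_1=-g^2c_\Gamma\frac{C_A}{\eps^2}\frac{\pi\eps}{\sin\pi\eps}e^{i\pi\eps},
\end{equation}
with $c_\Gamma=(4\pi)^{\eps-2}\Gamma(1+\eps)\Gamma^2(1-\eps)/\Gamma(1-2\eps)$. The phase
$\omega_{ij}$ equals $e^{-2i\pi\eps}$ if both partons are incoming and $1$ otherwise. I define
$M_i^{(l)}=\sum_{j\neq i}K^{(l)}_{ij}$. Colour conservation gives $M_i^{(0)}=T_i$, so that
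$J^{(0)}$ is the usual eikonal current. For an outgoing parton $M_i^{(1)}=r_1T_i$.
The only property of the colour operators needed for the soft integral is
\begin{equation}
K_{ij}=-K_{ji},\qquad\mbox{hence}\qquad\sum_iM_i=0 .
\label{anti}
\end{equation}

The square of eq.~(\ref{current}) has four terms, labelled by $l,l'\in\{0,1\}$. I set
\begin{equation}
a=l\eps,\qquad b=l'\eps,\qquad L=1+l+l',\qquad
\langle X\rangle=\langle\A_n^{(1-l)}|X|\A_n^{(1-l')}\rangle .
\end{equation}
From now on, operators with a dagger carry the label $l$ and those without carry $l'$.

If two outgoing partons with invariant mass squared $s$ and momentum fractions $z$ and $1-z$
become collinear, one has \cite{Bern,KU}
\begin{equation}
\langle\A^{(1)}_{n+1}|\A^{(1)}_{n+1}\rangle\simeq
\sum_{l,l'}\frac{2g^2}{s^{1+a+b}}\left\langle P^{[l,l']}(z,k_\perp)\right\rangle .
\label{coll}
\end{equation}
Here $P^{[l,l']}$ is the product of the conjugated $l$-loop and the $l'$-loop splitting
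amplitude. If an incoming parton emits a parton with momentum fraction $z$, the same formula
holds with $s=s_{1q}$ and an additional factor $1/(1-z)$. In this case the kernel depends on
the colour charges of the other partons, but not on their momenta \cite{CdFR}. The azimuthal
average $\bar P$ is proportional to the unit matrix in spin space. When the fraction $z$ of a
gluon goes to zero, the kernel for the parent parton $i$ reproduces the collinear limit of
eq.~(\ref{current}):
\begin{equation}
P^{[l,l']}\simeq 2\,M_i^\dagger\cdot M_i\;z^{-1-a-b}.
\label{softcoll}
\end{equation}
Up to logarithms, the corrections to these limits are suppressed by one power of the energy or
of the angle, also where the limits overlap. Soft quarks give integrable singularities.

\subsection{The subtraction terms}
\label{sec:terms}

The term $d\alpha$ is a sum over $l,l'$ of a soft term $d\alpha_S$ for each gluon, a collinear
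term $d\alpha_F$ for each outgoing pair, and a collinear term $d\alpha_I$ for each pair of an
incoming and an outgoing parton. In each term the $n$-parton amplitudes and $\Obs_n$ are
evaluated with mapped momenta $\tilde p$. The one-particle measure is
\begin{equation}
[dq]=N\,(k^2)^{-\eps}\,dk^2\,d\eta\,d\Omega,\qquad N=\frac{(4\pi)^\eps}{16\pi^2\Gamma(1-\eps)},
\label{measure}
\end{equation}
where $k$ and $\eta$ are the transverse momentum and the rapidity with respect to any two
light-like directions. The azimuthal measure $d\Omega$ is normalised to one.

For the soft term let $\lambda^2=(Q-q)^2/Q^2$, and let $\Lambda$ be the boost with
$\Lambda(Q-q)=\lambda Q$. The other outgoing momenta are mapped to
$\tilde p_i=\Lambda p_i/\lambda$, as in \cite{ST}. In addition I map the gluon to
$\tilde q=\Lambda q/\lambda=q/\lambda^2$. Its energy $\tilde E=E/(1-2E/\sqrt{Q^2})$ then ranges
over all positive values. From $[dq]=\lambda^{2D-2}[d\tilde q]$ and
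$d\phi_n(Q-q)=\lambda^{n(D-2)-D}d\phi_n(Q)$ one obtains
\begin{equation}
d\phi_{n+1}=\lambda^{(n+1)(D-2)}\,d\phi_n(\tilde p)\,[d\tilde q].
\end{equation}
I omit the tildes in the soft term. The squared current is
\begin{equation}
-J^{(l)\dagger}\cdot J^{(l')}=\sum_{i\ne k}W_{ik},\qquad
W_{ik}=-2S_{ik}\sum_{j\ne i}\sum_{m\ne k}K_{ij}^\dagger\cdot K_{km}\,S_{ij}^aS_{km}^b .
\end{equation}
The transverse momentum with respect to the dipole $(i,k)$ is given by $k_{ik}^2=1/S_{ik}$.
The ratios $\Phi_j=(S_{ij}/S_{ik})^a$ and $\Psi_m=(S_{km}/S_{ik})^b$ depend only on the direction
of $q$. Writing $\Phi_j=1+(\Phi_j-1)$, and the same for $\Psi_m$, one finds
\begin{align}
W_{ik}=-\frac{2}{(k_{ik}^2)^{1+a+b}}\Big[&M_i^\dagger\cdot M_k
+\sum_jK_{ij}^\dagger\cdot M_k\,(\Phi_j-1)+\sum_mM_i^\dagger\cdot K_{km}\,(\Psi_m-1)\nonumber\\
&+\sum_{j,m}K_{ij}^\dagger\cdot K_{km}\,(\Phi_j-1)(\Psi_m-1)\Big].
\label{decomp}
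\end{align}
Here and below $j$ and $m$ differ from both $i$ and $k$, while $j=m$ is allowed. The soft
subtraction term is
\begin{equation}
d\alpha_S=g^2\Big\langle\sum_{i\ne k}\Theta(k_{ik}<\kappa)\,W_{ik}
-\sum_i\Theta(k_i<\kappa)\,\Theta\big(\theta_i<\tfrac\pi2\big)
\frac{4M_i^\dagger\cdot M_i}{(k_i^2)^{1+a+b}}\Big\rangle\,d\phi_n\,[dq].
\label{alphaS}
\end{equation}
The angle between $q$ and $p_i$ is denoted by $\theta_i$, and $k_i=E\sin\theta_i$. The scale
$\kappa>0$ is arbitrary.

For an outgoing pair $(i,r)$ I use the mapping of \cite{ST},
\begin{equation}
\tilde p=\frac{p_i+p_r-\xi Q}{1-\xi},\qquad\tilde p_k=\frac{p_k}{1-\xi},
\end{equation}
where $\xi$ is the smaller solution of $\tilde p^2=0$ and $k$ runs over the other outgoing
partons. The variables $z$ and $k_\perp$ of $p_r$ are defined with the light-like direction
opposite to $\tilde p$. The phase space factorises into
\begin{equation}
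d\phi_{n+1}=\frac{(1-\xi)^{(n-1)(D-2)-1}\,\tilde p\cdot Q}{\xi Q^2+(1-2\xi)\tilde p\cdot Q}\,
d\phi_n\,d\phi_c,\qquad d\phi_c=N[sz(1-z)]^{-\eps}\,ds\,dz\,d\Omega,
\end{equation}
with $0<s<Q^2$ and $0<z<1$. If $\tilde E$ is the energy of $\tilde p$, the subtraction term is
\begin{equation}
d\alpha_F=\Theta\big(s<4z(1-z)\tilde E^2\big)\frac{2g^2}{s^{1+a+b}}
\big\langle P^{[l,l']}\big\rangle\,d\phi_n\,d\phi_c .
\label{alphaF}
\end{equation}
For emission from the incoming parton $1$ I take $z=2q\cdot Q/Q^2$ and $\tilde p_1=(1-z)p_1$.
The other outgoing momenta are Lorentz transformed as in \cite{CS}, so that
$d\phi_{n+1}=d\phi_n[dq]$. The factor $1/(1-z)$ goes into the flux of the $n$-parton process, and
\begin{equation}
d\alpha_I=\Theta\big(\theta_1<\tfrac\pi2\big)\,2g^2\left(\frac{z}{k_1^2}\right)^{1+a+b}
\big\langle P^{[l,l']}\big\rangle\,d\phi_n\,[dq].
\label{alphaI}
\end{equation}

It remains to verify that the singularities cancel. Powers with exponents of order $\eps$ turn
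into logarithms in the Laurent expansion, and I suppress them in the estimates.

Consider first $d\alpha_S$ when $q$ is at a small angle $\theta$ to some $p_c$. Terms with
$c\neq i,k$ have no $1/\theta^2$ enhancement, and their cutoff bounds the energy. In the other
terms $k_{ck}=k_c(1+O(\theta))$ for every $k$. The parts of eq.~(\ref{decomp}) behave as follows.
\begin{itemize}
\item By eq.~(\ref{anti}) the first part sums to $4M_c^\dagger\cdot M_c/(k_c^2)^{1+a+b}$. This
cancels against the last term of eq.~(\ref{alphaS}).
\item In the second part $\Phi_j-1=O(\theta)$ if $i=c$. If $k=c$, then
$\Phi_j\simeq(S_{ij}k_c^2)^a$ is symmetric in $i$ and $j$, and the terms cancel in pairs because
$K_{ij}$ is antisymmetric. The third part is the mirror image of the second.
\item In the last part one of the two factors is $O(\theta)$.
\end{itemize}
The step functions in these cancellations agree outside an energy interval of relative width
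$O(\theta)$. Therefore $d\alpha_S$ is $O(\theta)$ relative to $(dE/E)(d\theta/\theta)$, and it
vanishes unless $E\lesssim\kappa/\theta$. It has no collinear singularity and is integrable at
large energies. In a collinear limit $d\sigma$ is thus cancelled by eq.~(\ref{alphaF}) or
(\ref{alphaI}) alone.

In the soft limit all mappings reduce to the removal of the gluon, all Jacobians tend to one,
and the cutoff $\kappa$ is inactive. The first sum in eq.~(\ref{alphaS}) cancels $d\sigma$. In
eq.~(\ref{alphaF}) one has $zs\to k_i^2$ and $s/(4z\tilde E^2)\to\tan^2(\theta_i/2)$. By
eq.~(\ref{softcoll}) the collinear terms then cancel the second sum in eq.~(\ref{alphaS}), at
all angles.

In the overlap region the difference is suppressed by a power of $E$ and also by a power of
$\theta$, hence by their geometric mean. Finally, $\Obs_n(\tilde p)$ vanishes wherever the
$n$-parton amplitudes are singular. Every coefficient in the Laurent expansion of
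$\Obs_{n+1}d\sigma-\Obs_n\circ d\alpha$ is therefore integrable.

\subsection{Integration of the soft term}

The energy is integrated first, at fixed direction. For $\eps<0$ each term of
eq.~(\ref{alphaS}) gives the same factor,
\begin{equation}
\int_0^{\kappa^2}dk^2\,(k^2)^{-1-L\eps}=-\frac{\kappa^{-2L\eps}}{L\eps}.
\end{equation}
By the estimates above, the angular integral of the sum converges for small $a$ and $b$. To
compute it term by term, I remove the cones $\tan(\theta_i/2)<\delta$ around all partons and
let $\delta\to0$ at the end.

For the dipole $(i,k)$ a direction is described by the vector $x=e^{-\eta}q_\perp/|q_\perp|$ in
$d=2-2\eps$ dimensions. The parton $i$ sits at $x=0$ and the parton $k$ at infinity. Two massless
momenta with transverse momenta $k$ and $k'$ have the invariant $kk'(x-x')^2/(|x||x'|)$. It
follows that
\begin{equation}
\Phi_j=\left[\frac{x_j^2}{(x-x_j)^2}\right]^a,\qquad
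\Psi_m=\left[\frac{x^2}{(x-x_m)^2}\right]^b,\qquad
x_j^2=\frac{s_{ij}}{s_{jk}},\qquad
d\eta\,d\Omega=\frac{d^dx}{\Omega_d|x|^d},
\end{equation}
where $\Omega_d=2\pi^{d/2}/\Gamma(d/2)$. From $s_{iq}=\sqrt{s_{ik}}\,k_{ik}|x|=2E_ik_i\tan(\theta_i/2)$
and the analogous relation for $s_{kq}$, the cones restrict the integration to
\begin{equation}
x_0<|x|<x_1,\qquad x_0=\frac{2E_i\,\delta}{\sqrt{s_{ik}}},\qquad x_1=\frac{\sqrt{s_{ik}}}{2E_k\,\delta}.
\end{equation}
The corrections to these boundaries are of relative order $\delta$ and drop out, as do the cones
around the remaining partons.

The first part of eq.~(\ref{decomp}) gives $\ln(x_1/x_0)=\ln(s_{ik}/4E_iE_k)-2\ln\delta$. The
last term of eq.~(\ref{alphaS}) gives a rapidity interval $-\ln\delta$ for each parton. The
dependence on $\delta$ cancels between the two by eq.~(\ref{anti}).

In the second part the integral of $\Phi_j-1$ converges at $x=0$. By scale and rotation
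invariance it is a function of the single variable
\begin{equation}
\frac{x_j^2}{x_1^2}=4\delta^2E_k^2\,\frac{s_{ij}}{s_{ik}s_{jk}}.
\end{equation}
This variable is symmetric in $i$ and $j$, while $K_{ij}$ is antisymmetric. The second part
therefore integrates to zero, and so does the third. Antisymmetry was used in \cite{Magnea20} to
remove the poles of the NNLO three-parton term. With the present cutoff it removes all orders in
$\eps$.

The last part converges at both ends. It depends only on the cross ratios
\begin{equation}
u=\frac{x_m^2}{x_j^2}=\frac{s_{im}s_{jk}}{s_{ij}s_{km}},\qquad
v=\frac{(x_j-x_m)^2}{x_j^2}=\frac{s_{ik}s_{jm}}{s_{ij}s_{km}},
\end{equation}
and defines the function
\begin{equation}
R(u,v)=\int\frac{d^dx}{\Omega_d|x|^d}\,(\Phi_j-1)(\Psi_m-1).
\label{Rdef}
\end{equation}
Altogether $\int_1d\alpha_S=g^2N\langle\V_S\rangle\,d\phi_n$, with
\begin{equation}
\V_S=\frac{2\kappa^{-2L\eps}}{L\eps}\sum_{i\ne k}\Big[M_i^\dagger\cdot M_k\,
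\ln\frac{s_{ik}}{4E_iE_k}+\sum_{j,m}K_{ij}^\dagger\cdot K_{km}\,R(u,v)\Big].
\label{VS}
\end{equation}
This formula is exact in $\eps$. Since only eq.~(\ref{anti}) was used, it holds for all $l$ and
$l'$ and for any antisymmetric colour operators. The function $R$ vanishes if $l=0$ or $l'=0$.
At NNLO only the logarithm survives. The same is true for the interference of the Born current
with the dipole part of the two-loop current \cite{Dixon}. With two incoming partons a
three-parton colour structure does remain, inside $M_1^{(1)}$ and $M_2^{(1)}$, but it multiplies
the same logarithm.

\subsection{The four-parton function}

The integral (\ref{Rdef}) is analytic in $a$ and $b$ near zero. It is enough to compute it for
small positive values, treating $a$, $b$ and $d$ as independent. I set $x_j^2=1$ and multiply
out the integrand. The massless propagator integral
\begin{equation}
\int\frac{d^dx}{\Omega_d|x|^d}\,(x^2)^t\,\Phi_j
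=\frac{\Gamma(\frac d2)\Gamma(t)\Gamma(\frac d2-a)\Gamma(a-t)}
{2\,\Gamma(\frac d2-t)\Gamma(a)\Gamma(\frac d2-a+t)}=\frac1{2t}+c(a)+O(t)
\end{equation}
shows that the integral of $\Phi_j$ over $|x|>x_0$ approaches $c(a)-\ln x_0$, where
\begin{equation}
c(a)=\tfrac12\left[\psi(1)-\psi(a)+\psi(1-\eps)-\psi(1-\eps-a)\right].
\end{equation}
After the inversion $x\to x/x^2$, the same formula gives $c(b)+\ln(x_1/\sqrt u)$ for $\Psi_m$.
The constant term gives $\ln(x_1/x_0)$. Hence
\begin{equation}
R=G-c(a)-c(b)+\tfrac12\ln u,\qquad G=\int\frac{d^dx}{\Omega_d|x|^d}\,\Phi_j\Psi_m .
\label{RG}
\end{equation}
In $G$ I combine the denominators $(x-x_j)^2$ and $(x-x_m)^2$ with a Feynman parameter $\tau$.
This yields $(x-X)^2+U-X^2$, with $X=\tau x_j+(1-\tau)x_m$ and $U=\tau+(1-\tau)u$. A second
parameter $\tau'$ takes care of the power of $x^2$:
\begin{align}
&\int\frac{d^dx}{\pi^{d/2}}\,\frac{(x^2)^{b-d/2}}{[(x-X)^2+U-X^2]^{a+b}}\nonumber\\
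&\qquad=\frac{\Gamma(a)}{\Gamma(\frac d2-b)\Gamma(a+b)}\int_0^1d\tau'\,
\tau'^{\,b-1}(1-\tau')^{\frac d2-b-1}(U-\tau'X^2)^{-a}\nonumber\\
&\qquad=\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)\Gamma(\frac d2)}\,U^{-a}\,
{}_2F_1\!\left(a,b;\tfrac d2;X^2/U\right).
\end{align}
The gamma functions cancel against those of the first Feynman parameter and of $\Omega_d$. With
$w=\tau/(1-\tau)$ and $U-X^2=\tau(1-\tau)v$ one obtains
\begin{equation}
G=\frac12\int_0^\infty\frac{dw}{w}\left(\frac{w}{w+u}\right)^a\frac{F(\chi)}{(1+w)^b},\qquad
\chi=1-\frac{vw}{(1+w)(w+u)},
\label{G}
\end{equation}
where $F(\chi)={}_2F_1(a,b;1-\eps;\chi)$ and $0\le\chi\le1$. At both end points $\chi\to1$.
After adding and subtracting $F(1)$, the term with $F(1)$ is an Euler integral, and
\begin{align}
R(u,v)={}&G_*\;{}_2F_1(a,b;a+b;1-u)-c(a)-c(b)+\tfrac12\ln u\nonumber\\
&+\frac12\int_0^\infty\frac{dw}{w}\left(\frac{w}{w+u}\right)^a\frac{F(\chi)-F(1)}{(1+w)^b},
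\label{Rexact}\\
G_*={}&\frac{\Gamma(a)\Gamma(b)\Gamma(1-\eps)\Gamma(1-\eps-a-b)}
{2\,\Gamma(a+b)\Gamma(1-\eps-a)\Gamma(1-\eps-b)}.\nonumber
\end{align}
The integral now converges for small $\eps$ of either sign and may be expanded under the
integral sign. The terms with $j=m$ have $u=1$ and $v=0$, and reduce to the constant
$R(1,0)=G_*-c(a)-c(b)$.

For the squared one-loop current $a=b=\eps$. The coefficients of the two hypergeometric series are
\begin{equation}
\frac{(\eps)_t^2}{(1-\eps)_t\,t!}=\frac{\eps^2}{t^2(1-\eps/t)}\prod_{k<t}\frac{(1+\eps/k)^2}{1-\eps/k},
\qquad
\frac{(\eps)_t^2}{(2\eps)_t\,t!}=\frac{\eps}{2t}\prod_{k<t}\frac{(1+\eps/k)^2}{1+2\eps/k}.
\end{equation}
Expanding the products gives harmonic polylogarithms \cite{RV,MUW},
\begin{equation}
H_{m_1,\dots,m_k}(x)=\sum_{n_1>\dots>n_k\ge1}\frac{x^{n_1}}{n_1^{m_1}\cdots n_k^{m_k}}.
\end{equation}
In particular $F=1+\sum_{t\ge2}\eps^tf_t$, with
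\begin{align}
f_2&=H_2,\qquad f_3=H_3+3H_{2,1},\qquad f_4=H_4+3H_{3,1}+4H_{2,2}+9H_{2,1,1},\nonumber\\
f_5&=H_5+3H_{4,1}+4H_{3,2}+4H_{2,3}+9H_{3,1,1}+12H_{2,2,1}+12H_{2,1,2}+27H_{2,1,1,1}.
\end{align}
The gamma and $\psi$ functions have the expansions
\begin{align}
G_*&=1/\eps+6\zeta_3\eps^2+9\zeta_4\eps^3+42\zeta_5\eps^4+(90\zeta_6+18\zeta_3^2)\eps^5+\dots,\nonumber\\
2c(\eps)&=1/\eps+4\zeta_3\eps^2+6\zeta_4\eps^3+16\zeta_5\eps^4+30\zeta_6\eps^5+\dots
\end{align}
One finds $R=\sum_{p\ge2}\eps^pR_p$, with
\begin{equation}
R_p=\hat R_p+\frac12\sum_{t=2}^p\frac1{(p-t)!}\int_0^\infty\frac{dw}{w}
\ln^{p-t}\!\left(\frac{w}{(1+w)(w+u)}\right)\left[f_t(\chi)-f_t(1)\right]
\label{Rp}
\end{equation}
and
\begin{align}
\hat R_2&=2\zeta_3+\tfrac12H_{1,2},\nonumber\\
\hat R_3&=3\zeta_4+3\zeta_3H_1-H_{1,3},\nonumber\\
\hat R_4&=26\zeta_5+\tfrac92\zeta_4H_1+2H_{1,4}+\tfrac12H_{1,2,2},\nonumber\\
\hat R_5&=60\zeta_6+18\zeta_3^2+21\zeta_5H_1+3\zeta_3H_{1,2}-4H_{1,5}-H_{1,2,3}-H_{1,3,2}.
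\end{align}
The argument of the polylogarithms in $\hat R_p$ is $1-u$.

Let $y$ be the complex number with $u=y\bar y$ and $v=(1-y)(1-\bar y)$. Then
\begin{equation}
\chi=\frac{(w+y)(w+\bar y)}{(w+1)(w+u)},
\end{equation}
so both $\chi$ and $1-\chi$ factorise into terms linear in $w$. Every $R_p$ is therefore an
iterated integral of the forms $d\ln(w+w_0)$ with $w_0\in\{0,1,u,y,\bar y\}$, that is, a multiple
polylogarithm of weight $p+1$.

The first coefficient also follows directly from eq.~(\ref{Rdef}). For $d=2$ the vector $x$ is
a complex number, and the integrand starts with $\eps^2\ln|1-x|^2\ln|1-y/x|^2$. For $|y|\le1$ the
zero modes in the azimuth have disjoint supports. The $t$-th Fourier mode contributes
$2\,\mathrm{Re}(y^t)\,(1/t-\ln|y|)/t^2$. Thus
\begin{equation}
R_2=2\,\mathrm{Re}\left[\mathrm{Li}_3(y)-\ln|y|\,\mathrm{Li}_2(y)\right].
\label{R2}
\end{equation}
For $|y|>1$ one replaces $y$ by $1/y$ and adds the zero mode $\frac1{12}\ln^3u$.

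Eqs.~(\ref{Rp}) and (\ref{R2}) can be compared. At $y=1$ both give $2\zeta_3$. At $y=-1$ the
substitution $t=|1-w|/(1+w)$ and a partial integration turn eq.~(\ref{Rp}) into
\begin{equation}
R_2=2\zeta_3+2\int_0^1\frac{dt}{t}\left[\ln^2(1+t)-\ln^2(1-t)\right]=-\tfrac32\zeta_3=2\,\mathrm{Li}_3(-1),
\end{equation}
as required.

There is also a check to all orders in $\eps$. By its definition $R$ must vanish for $x_m\to0$.
In this limit the region $w>\sqrt u$ of eq.~(\ref{G}) becomes
\begin{equation}
\frac12\int_{\sqrt u}^\infty\frac{dw}{w}\,{}_2F_1(1-\eps-a,b;1-\eps;-w)
\simeq-\tfrac14\ln u+\tfrac12\left[\psi(1)-\psi(b)+\psi(1-\eps)-\psi(1-\eps-a)\right].
\end{equation}
The region $w<\sqrt u$ follows from $w\to u/w$ and $a\leftrightarrow b$. The sum of the two
cancels the remaining terms in eq.~(\ref{RG}).

The part of eq.~(\ref{VS}) which contains $R$ can now be written down through the finite order:
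\begin{align}
\V_{S,corr}={}&\frac{8g^4c_\Gamma^2}{3\kappa^{6\eps}}\left(\frac{\pi\eps}{\sin\pi\eps}\right)^2
\sum_{i\ne k}\sum_{j,m}\omega_{ij}^*\omega_{km}\,f^{cde}f^{cfg}\,T_i^dT_j^eT_k^fT_m^g\nonumber\\
&\times\left[\frac{R_2}{\eps^3}+\frac{R_3}{\eps^2}+\frac{R_4}{\eps}+R_5+O(\eps)\right].
\end{align}
It consists of a constant for three partons and a function of cross ratios for four. The
three-loop soft anomalous dimension has the same structure \cite{ADG}.

\subsection{The collinear terms and the complete result}

In eq.~(\ref{alphaF}) the integration over $s$ is elementary. Adding eq.~(\ref{VS}), one obtains
\begin{align}
&\int_1\left(d\alpha_S+d\alpha_F\right)=g^2N\sum_{l,l'}\big\langle\V^{[l,l']}\big\rangle\,d\phi_n,
\qquad
\V^{[l,l']}=\V_S-\frac2{L\eps}\sum_{i\;\mathrm{outgoing}}\frac{I_i^{[l,l']}}{(4E_i^2)^{L\eps}},
\label{Vtot}\\
&I_i^{[l,l']}=\sum\int_0^1dz\,[z(1-z)]^{-(L+1)\eps}\,\bar P^{[l,l']}(z).\nonumber
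\end{align}
The last sum runs over the splittings of parton $i$, with a factor $1/2$ for $g\to gg$ and $n_f$
for $g\to q\bar q$.

In eq.~(\ref{alphaI}) one has $k_1=z\sqrt{Q^2}/(2\cosh\eta)$, and the rapidity integral is a beta
function:
\begin{equation}
\int_1d\alpha_I=g^2N\sum_{l,l'}\frac{B(-L\eps,-L\eps)}{(Q^2)^{L\eps}}\int_0^1dz\,z^{-(L+1)\eps}
\big\langle\bar P^{[l,l']}(z)\big\rangle\,d\phi_n .
\end{equation}
Here the $n$-parton process has the incoming momentum $(1-z)p_1$, and the integral over $z$ is
the usual convolution. By eq.~(\ref{softcoll}) its end point behaves like $z^{-1-2L\eps}$ and is
expanded in plus distributions.

The $I_i$ are independent of the kinematics and of the multiplicity. The one-loop splitting
amplitudes \cite{Bern,KU} contain only one transcendental function,
\begin{equation}
h(z)={}_2F_1\!\left(1,-\eps;1-\eps;1-\tfrac1z\right)=z^{-\eps}\sum_{t\ge0}h_t(1-z)^t,\qquad
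h_t=\frac{(-\eps)_t^2}{(1-\eps)_t\,t!}.
\end{equation}
An example is the splitting $q\to qg$, with $z$ the momentum fraction of the gluon:
\begin{align}
\bar P^{[l,l']}&=C_F\Big\{\rho_l^*\rho_{l'}\Big[\frac{2(1-z)}{z}+(1-\eps)z\Big]
+(\rho_l^*\nu_{l'}+\nu_l^*\rho_{l'})(1-\eps z)+\nu_l^*\nu_{l'}(1-\eps)z\Big\},\nonumber\\
\rho_1&=-\frac{g^2c_\Gamma e^{i\pi\eps}}{\eps^2}\left[C_Ah(z)+(2C_F-C_A)(h(1-z)-1)\right],\qquad
\nu_1=g^2c_\Gamma e^{i\pi\eps}\,\frac{C_A-C_F}{1-2\eps},
\end{align}
and $\rho_0=1$, $\nu_0=0$. In every channel the kernel is at most quadratic in $h(z)$ and
$h(1-z)$, with coefficients which are Laurent polynomials in $z$ and $1-z$. Up to the exchange
$z\leftrightarrow1-z$, the $I_i$ thus reduce to beta functions and the integrals
\begin{equation}
\int_0^1dz\,z^{\beta-1}(1-z)^{\beta'-1}
\begin{Bmatrix}h(z)\\h(z)^2\\h(z)h(1-z)\end{Bmatrix}
=\begin{Bmatrix}\sum_th_t\,B(\beta-\eps,\beta'+t)\\
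\sum_{t,t'}h_th_{t'}\,B(\beta-2\eps,\beta'+t+t')\\
\sum_{t,t'}h_th_{t'}\,B(\beta-\eps+t',\beta'-\eps+t)\end{Bmatrix}.
\end{equation}
The exponents $\beta$ and $\beta'$ are non-negative integers shifted by $-(L+1)\eps$. Since
$h_t\sim t^{-2-\eps}$, the sums converge absolutely for small $\eps\neq0$. Integrals of this kind
are met already for two hard partons \cite{Anastasiou,Kilgore}, and I do not expand them here.

Lower orders provide two further checks. For $l=l'=0$ one has $I_i=-T_i^2/\eps-\gamma_i+O(\eps)$,
where $\gamma_q=\frac32C_F$ and $\gamma_g=\frac{11}6C_A-\frac23T_Rn_f$. The energies cancel in the
poles of eq.~(\ref{Vtot}) by colour conservation, and for outgoing partons
\begin{equation}
\V^{[0,0]}=2\sum_i\left(\frac{T_i^2}{\eps^2}+\frac{\gamma_i}{\eps}\right)
+\frac2\eps\sum_{i\ne k}T_i\cdot T_k\ln s_{ik}+O(\eps^0).
\end{equation}
These are the poles of the insertion operator of \cite{CS}. For general $l$ and $l'$ the leading
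pole of an outgoing parton is $2T_i^2\,r_l^*r_{l'}/(L\eps)^2$. For $L=2$ this reproduces the
coefficient $-1/(4\eps^4)$ of \cite{W04}, in a normalisation where the NLO pole is $1/\eps^2$.

\section{Outlook}

I have given a local subtraction term for the squared one-loop amplitude at N$^3$LO, valid for
any number of massless partons, together with its integral to all orders in $\eps$. All
kinematic correlations among more than two partons are contained in the function $R$ of
eq.~(\ref{Rexact}).

This is one part of an N$^3$LO calculation. The explicit poles of the one-loop amplitudes cancel
only against the other contributions. Among the soft integrals with one unresolved parton, the one
not covered by eq.~(\ref{VS}) is the interference of the Born current with the tripole part of
the two-loop current \cite{Dixon}. The contributions with two and three unresolved partons also
contain four-parton correlations \cite{CCT} and have not been treated here. The two-loop tripole
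is itself a function on the sphere of directions, so it is the natural next application of the
same cutoff. I have not implemented the subtraction terms numerically. In such an implementation
the independence of eq.~(\ref{master}) of $\kappa$ would provide a direct test.

\end{document}
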